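\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sln}{\mathfrak{sl}(n)}
\newcommand{\son}{\mathfrak{so}(n)}
\newcommand{\spn}{\mathfrak{sp}(2n)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
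\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The width of Lax operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least width of an almost graded structure, with
homogeneous subspaces of dimension $\dim\g$, on a two-point Lax
operator algebra. The simple Lie algebra $\g$, the curve, the marked
points and the Tyurin data are arbitrary. The least width is the
genus $g$, apart from an explicit list of cases where it is $g+1$. We
also prove a multipoint version and describe the central extensions.
The main tool is a vanishing theorem for a general adjoint bundle
twisted by an arbitrary line bundle of degree $g-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

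Lax operator algebras were defined by Krichever and Sheinman
\cite{KS}, starting from the theory of Lax equations on algebraic
curves \cite{Kr}. Such an algebra $\gb$ consists of $\g$-valued
meromorphic functions on a curve $\Ga$ of genus $g$. They may have any
poles at two marked points $P_\pm$, and their other singularities are
prescribed by the Tyurin data.

Following \cite{KN}, an {\it almost graded structure} on a Lie algebra
is a decomposition $\bigoplus_{m\in\Z}V_m$ into finite-dimensional
subspaces such that
\[
 [V_k,V_l]\subseteq\bigoplus_{m=k+l-k_0}^{k+l+k_1}V_m
\]
for some fixed integers $k_0,k_1$. We call $k_0+k_1$ its {\it width}.
Theorem~3.1 of \cite{KS} asserts that, for $\g=\sln$, $\son$, $\spn$,
the orders at $P_\pm$ define a structure of width $g$ on $\gb$ with
$\dim V_m=\dim\g$. The proof counts linear conditions and treats them
as independent, so it presupposes data in general position, as noted
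in \cite{SS}. Schlichenmaier \cite{Sch} constructed almost graded
structures for any number of marked points; his general theorem bounds
the width by an unspecified constant. Sheinman \cite{Sh1,Sh2}, using
an observation of Vinberg, extended the theory to all semisimple $\g$,
again counting conditions in general position. We know of no earlier
lower bound for the width in terms of the genus.

The goal of this paper is to remove all assumptions of general
position and to find the best possible width. We prove that {\it for
every simple $\g$, every $(\Ga,P_\pm)$ and all Tyurin data, the least
width of an almost graded structure on $\gb$ with $\dim V_m=\dim\g$ is
$g$, except in the cases} (E1)--(E3) {\it of Section~\ref{S:almgrad},
where it is $g+1$}. The minimum is taken over all such structures,
whether or not they are defined by orders at points. For $g\ge2$ the
exceptions come from the parity of theta characteristics. We also find
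the least width with $\dim V_m=N\dim\g$ when there are at most $2N$
marked points. For more marked points we obtain only upper and lower
bounds.

In Section~\ref{S:lax} we pass to adjoint bundles. A theorem of Harder
then shows that $\gb$ is isomorphic to a Krichever--Novikov current
algebra, although in \cite{SS,Sch} it was regarded as having no tensor
product decomposition. This allows us to replace the bundle given by
the Tyurin data with any other.

In Section~\ref{S:van} we prove that, for $g\ge2$, a general adjoint
bundle twisted by a given line bundle of degree $g-1$ has no sections,
unless parity forces one. The closest results known to us concern
vector bundles. Beauville \cite{Be} treats rank two and theta
characteristics, and Hwang and Ramanan \cite{HR} treat effective
divisors of small degree compared with $g$. Our local argument is a
variant of the isotropy arguments of Kazhdan--Lusztig \cite{KL} and
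Ginzburg \cite{Gi}.

In Section~\ref{S:almgrad} we construct the almost graded structures
and prove that their width is optimal. We also return to the subspaces
used in \cite{KS}. For some positions of $P_\pm$ their sum is not
direct for any choice of Tyurin parameters.

In Section~\ref{S:ext} we obtain the universal central extension and
the exact range of locality of the cocycle of \cite{KS}.

\section{Lax operators and adjoint bundles}\label{S:lax}

\subsection{Lax operator algebras}

Let $\g$ be a simple complex Lie algebra of dimension $d$ and rank
$r$, with Killing form $\la\, ,\ra$ and adjoint group $G$. Fix Cartan
and Borel subalgebras $\h\subset\fb$, with maximal torus $T$, root
system $R$ and Weyl group $W$. Let $\Ga$ be a smooth connected
projective curve of genus $g$, with canonical bundle $K$. Let
$\Pi\subset\Ga$ be a finite set of at least two points, let
$U=\Ga\setminus\Pi$, and let $\A$ be the algebra of regular functions
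on $U$.

{\it Tyurin data} are distinct points $\ga_1,\dots,\ga_S\in U$, where
$S\ge0$, together with semisimple elements $h_s\in\g$ such that
$\ad h_s$ has integer eigenvalues. The {\it Lax operator algebra}
$\gb$ consists of the $\g$-valued meromorphic functions $L$ which are
regular outside $\Pi\cup\{\ga_s\}$ and satisfy the following
condition: for all $s$ and $p$, the component of $L$ in the
$p$-eigenspace of $\ad h_s$ has order at least $p$ at $\ga_s$. This is
the definition of \cite{Sh1}, where it is shown to include the
algebras of \cite{KS} for $\sln$, $\son$ and $\spn$.

By an {\it adjoint bundle} we mean the sheaf of Lie algebras
$\E=\ad E$ of a principal $G$-bundle $E$. The Killing form identifies
$\E$ with its dual, so $\deg\E=0$. Each $h_s$ defines a cocharacter
$z^{h_s}$ of $G$. In a local coordinate $z$ at $\ga_s$ the above
condition reads $L\in\Ad(z^{h_s})\,\g[[z]]$. Therefore
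$\gb=H^0(U,\E_0)$, where $\E_0$ is the adjoint bundle with transition
functions $z^{h_s}$.

\begin{lemma}\label{L:triv}
For every adjoint bundle $\E$ and every $x\in\Pi$ there is an
$\A$-linear isomorphism of Lie algebras $\gb\cong H^0(U,\E)$ which
preserves orders at the points of $\Pi\setminus\{x\}$. In particular,
$\gb\cong\g\otimes\A$.
\end{lemma}
\begin{proof}
Over an algebraically closed field, a principal bundle with connected
semisimple group on a smooth projective curve is trivial on the
complement of any point \cite{Ha}, \cite[Theorem~3]{DS}. So $\E_0$ and
$\E$ are isomorphic over $\Ga\setminus\{x\}$.
\end{proof}

\subsection{Parity}

A {\it theta characteristic} is a line bundle $\kappa$ with
$\kappa^2\cong K$. It is called even or odd according to the parity of
$h^0(\kappa)$. Let $2\rho$ be the sum of the positive roots.

\begin{lemma}\label{L:par}
There is an invariant $\eps(\E)\in\Z/2$, constant in connected
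families, such that
\[
 h^0(\E\otimes\kappa)\equiv r\,h^0(\kappa)+\eps(\E)\pmod 2
\]
for all theta characteristics $\kappa$. For a $T$-bundle of degree
$\lambda$ it equals $2\rho(\lambda)$. If $r$ is odd, the value
$\eps=1$ occurs if and only if $\g$ is not one of
\begin{equation}\label{E:types}
 C_r\ \ (r\equiv3\bmod4),\qquad D_r\ \ (r\equiv1\bmod4).
\end{equation}
\end{lemma}
\begin{proof}
By Mumford's theorem \cite{Mu}, the parity of $h^0$ is constant in a
connected family of vector bundles with a nondegenerate $K$-valued
quadratic form. This applies to $\E\otimes\kappa$. A $G$-bundle is
generically trivial, so it reduces to a Borel subgroup and hence
degenerates to a $T$-bundle. For the latter,
\begin{equation}\label{E:Tb}
 \E=(\h\otimes\cO)\oplus\bigoplus_{\alpha\in R}\mathcal L_\alpha,
 \qquad \mathcal L_{-\alpha}=\mathcal L_\alpha^{-1},\qquad
 \deg\mathcal L_\alpha=\alpha(\lambda).
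\end{equation}
The Riemann--Roch theorem gives
$h^0(\mathcal L_\alpha\otimes\kappa)-h^0(\mathcal
L_{-\alpha}\otimes\kappa)=\alpha(\lambda)$, and the formula follows.

As $\lambda$ is an arbitrary coweight, $\eps=1$ occurs exactly when
$2\rho$ has an odd coefficient in the basis of simple roots. We read
these coefficients from the tables in \cite{Bo}. For $A_r$, $B_r$,
$E_7$ they include $r$, $2r-1$, $27$, respectively. For $C_r$ and
$D_r$ the only ones which can be odd are $r(r+1)/2$ and $r(r-1)/2$,
respectively.
\end{proof}

\section{A vanishing theorem}\label{S:van}

Call a family $(\E_b)_{b\in B}$ of adjoint bundles on $\Ga$ {\it
complete} if $B$ is a smooth irreducible variety and the
Kodaira--Spencer map $T_bB\to H^1(\E_b)$ is surjective for general
$b$. Every adjoint bundle belongs to a complete family, because the
stack of $G$-bundles on $\Ga$ is smooth. As usual, {\it very general}
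means outside a countable union of proper closed subvarieties.

\begin{theorem}\label{T:van}
Let $g\ge2$, let $M$ be any line bundle of degree $g-1$, and let $\E$
be a general member of a complete family. If $M$ is a theta
characteristic and $r\,h^0(M)+\eps(\E)$ is odd, then
$h^0(\E\otimes M)=1$. In all other cases $h^0(\E\otimes M)=0$.
\end{theorem}

\subsection{Two local lemmas}

Let $I_1,\dots,I_r$ be basic invariant polynomials on $\g$, of degrees
$e_i+1$. Since $\g$ is simple, one of the $e_i$ equals $1$ and the
others are larger.

Let $\sigma\in\h\otimes\KK$, where $\KK\supset\C$ is a field. The
roots vanishing on $\sigma$ define a Levi subalgebra
$\fl\supseteq\h$ of $\g$. Let $\fc$ be its center.

\begin{lemma}\label{L:inv}
There is a set $J\subseteq\{1,\dots,r\}$ such that the differentials
$dI_i(\sigma)$, $i\in J$, restrict to a basis of $(\fc\otimes\KK)^*$,
and
\[
 \sum_{i\in J}e_i\le\tfrac12(d-\dim\fl).
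\]
\end{lemma}
\begin{proof}
Choose basic invariants $f_1,\dots,f_r$ of the Weyl group of $\fl$ on
$\h=\fc\oplus\fc^\perp$, so that the first $\dim\fc$ are linear
coordinates on $\fc$ and the others are functions on $\fc^\perp$. The
Jacobian of a system of basic invariants is a nonzero multiple of the
product of the positive roots. Hence $\det(\partial I_i/\partial f_j)$
is a nonzero multiple of the product of the positive roots which are
not roots of $\fl$. It has degree $(d-\dim\fl)/2$ and does not vanish
at $\sigma$.

Expand this determinant along the first $\dim\fc$ columns. For some
set of rows $J$, both the minor in these columns and the complementary
minor are nonzero at $\sigma$. They are homogeneous polynomials on
$\h$ whose degrees add up to $(d-\dim\fl)/2$. The first one has degree
$\sum_{i\in J}e_i$, and its entries are the derivatives of the $I_i$
along $\fc$.
\end{proof}

Now let $\kk\supset\C$ be an algebraically closed field, and let
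$\KK=\bigcup_n\kk((z^{1/n}))$ be the algebraic closure of $\kk((z))$.
We consider derivations of $\KK$ of the form
\begin{equation}\label{E:der}
 \partial=\partial_0+c\,\frac{d}{dz},\qquad c\in\kk,
\end{equation}
where $\partial_0$ is a $\C$-derivation of $\kk$ acting on the
coefficients. They preserve $\kk[[z]]$.

Let $\vp\in\g\otimes\kk[[z]]$. Write it in Jordan form:
\[
 \vp=\Ad(v)(\sigma+y),\qquad v\in G(\KK),\quad
 \sigma\in\h\otimes\KK,\quad y\in\fl\cap\fb\ \text{ nilpotent}.
\]
We may take $y$ over $\C$, since the nilpotent orbits of $\fl$ do not
change under an extension of algebraically closed fields. Choose $J$
for $\sigma$ by Lemma~\ref{L:inv}.

\begin{lemma}\label{L:iso}
$1^\circ$. If $\partial I_i(\vp)=0$ for all $i\in J$, then
$\partial\vp=[X,\vp]$ for some $X\in\g\otimes\kk((z))$.

$2^\circ$. If $\partial'$ is another derivation with this property,
then $\la X,\partial'\vp\ra\in\kk[[z]]$.
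\end{lemma}
\begin{proof}
1) A root vanishing on $\sigma$ vanishes on $\partial\sigma$, so
$\partial\sigma\in\fc\otimes\KK$. As
$dI_i(\sigma)(\partial\sigma)=\partial I_i(\vp)=0$ for $i\in J$, we
get $\partial\sigma=0$. Hence $\partial\vp=[X,\vp]$ with
$X=\partial v\cdot v^{-1}$. This linear equation for $X$ is defined
over $\kk((z))$, so it has a solution there.

2) Two solutions differ by an element commuting with $\vp$, and such
an element is orthogonal to $\partial'\vp\in[\g\otimes\KK,\vp]$. Thus
$\la X,\partial'\vp\ra$ is independent of the solution and lies in
$\kk((z))$. It suffices to show that its order is greater than $-1$,
and for this we may take $X=\partial v\cdot v^{-1}$. Put also
$X'=\partial'v\cdot v^{-1}$.

By the Iwasawa decomposition, $v=ub$, where $u\in G(\kk[[z^{1/n}]])$
for some $n$, and $b$ lies in the Borel subgroup of $G(\KK)$. Set
$\xi=\partial u\cdot u^{-1}$ and $\xi'=\partial'u\cdot u^{-1}$. The
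elements $\vp$, $X-\xi$, $X'-\xi'$ all belong to
$\Ad(u)(\fb\otimes\KK)$. Since $\la\fb,[\fb,\fb]\ra=0$, we have
$\la\vp,[X-\xi,X'-\xi']\ra=0$. By invariance of the form, this means
\begin{equation}\label{E:iso}
 \la X,\partial'\vp\ra=\la\xi,\partial'\vp\ra-\la\xi',\partial\vp\ra
 -\la\vp,[\xi,\xi']\ra .
\end{equation}
By \eqref{E:der}, $\xi=\xi_0+c\eta$ and $\xi'=\xi_0'+c'\eta$, where
$\xi_0,\xi_0'$ have order at least $0$ and $\eta=(du/dz)u^{-1}$ has
order greater than $-1$. As $[\eta,\eta]=0$, all three terms on the
right of \eqref{E:iso} have order greater than $-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:van}}

Let $a$ be the general value of $h^0(\E_b\otimes M)=h^1(\E_b\otimes
M)$. The number $h^1(M^2)$ is $1$ if $M$ is a theta characteristic and
$0$ otherwise. So by Lemma~\ref{L:par} it is enough to prove
\begin{equation}\label{E:bound}
 a\le h^1(M^2).
\end{equation}

1) {\it The generic section.} Let $\E$ be the member of the family
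over $\kk_0=\overline{\C(B)}$, and let $\vp_1,\dots,\vp_a$ be a basis
of $H^0(\E\otimes M)$. As in Lemma~\ref{L:triv}, trivialize the
$G$-bundle over $\kk_0$ on two affine open sets $U_1,U_2$ covering the
curve. Let $\kk$ be the algebraic closure of $\kk_0(t_1,\dots,t_a)$,
where the $t_j$ are independent variables. From now on we work over
$\kk$. Put $\vp=\sum t_j\vp_j$, and define $\mathcal Z$ and $\cC$ by
the exact sequence
\begin{equation}\label{E:seq}
 0\to\mathcal Z\to\E\xrightarrow{\ [\,\cdot\,,\vp]\ }\E\otimes M
 \to\cC\to0 .
\end{equation}

A $\C$-derivation $\partial$ of $\kk$ acts on functions and on
sections of $M$, since $\Ga$ and $M$ are defined over $\C$. The
trivialization on $U_i$ extends it to an operator $\partial_i$ on $\E$
and on $\E\otimes M$. On $U_1\cap U_2$ we have
$\partial_1-\partial_2=\ad\xi(\partial)$, where the section
$\xi(\partial)$ of $\E$ represents the Kodaira--Spencer class. By
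completeness, every class in $H^1(\E)$ arises in this way. The
relation
\[
 \partial_1\vp-\partial_2\vp=[\xi(\partial),\vp]
\]
has two consequences. First, the map $H^1(\E)\to H^1(\E\otimes M)$ is
zero. Since $H^1$ is right exact on a curve, this gives
\begin{equation}\label{E:a}
 a=h^1(\cC).
\end{equation}
Second, the $\partial_i\vp$ define a global section $\tau(\partial)$
of $\cC$, which is $\kk$-linear in $\partial$.

2) {\it The map $\tau$ is onto $H^0(\cC)$.} Lift a section of $\cC$ to
sections $\psi_i$ of $\E\otimes M$ on $U_i$. Then
$\psi_1-\psi_2=[\xi,\vp]$ for a section $\xi$ of $\E$ on the affine
set $U_1\cap U_2$. Write $\xi=\xi(\partial)+\eta_1-\eta_2$ with
$\eta_i\in H^0(U_i,\E)$. The sections
$\psi_i-\partial_i\vp-[\eta_i,\vp]$ agree on the overlap, so they give
a $\kk$-linear combination of the $\vp_j$. It remains to note that the
image of $\vp_j$ in $\cC$ is $\tau(\partial/\partial t_j)$.

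3) {\it The sheaf $\cC$ is locally free.} Let $x\in\Ga(\kk)$. Choose
$t\in\C(\Ga)$ such that $z=t-t(x)$ is a local coordinate at $x$, and a
local generator of $M$ defined over $\C$. Using one of our two
trivializations, regard $\vp$ as an element of
$\Lambda=\g\otimes\kk[[z]]$. Each $\partial$ acts on $\kk[[z]]$ in the
form \eqref{E:der}, with $c=-\partial(t(x))$. The torsion of $\cC$ at
$x$ is $\Lambda'/[\Lambda,\vp]$, where
\[
 \Lambda'=\Lambda\cap[\g\otimes\kk((z)),\vp].
\]

A torsion element is a global section of $\cC$. By step 2 it is
represented by some $\partial\vp\in\Lambda'$. Such a $\partial$ kills
all the $I_i(\vp)$, by their invariance. Write $\partial\vp=[X,\vp]$
with $X\in\g\otimes\kk((z))$. For the same reason, every element of
$\Lambda'$ has the form $\partial'\vp+[Y,\vp]$, where $Y\in\Lambda$
and $\partial'$ kills all the $I_i(\vp)$. By Lemma~\ref{L:iso},
\[
 \la X,\partial'\vp+[Y,\vp]\ra
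 =\la X,\partial'\vp\ra-\la Y,\partial\vp\ra\in\kk[[z]] .
\]
Now $\Lambda'$ is a direct summand of the self-dual lattice $\Lambda$.
So there is $X_0\in\Lambda$ such that $X-X_0$ is orthogonal to
$\Lambda'$, that is, commutes with $\vp$. Then
$\partial\vp=[X_0,\vp]$, and our torsion element is zero.

4) {\it The sections of $\cC$.} Fix one point $x$, and take $\fl$ and
$J$ corresponding to the expansion of $\vp$ at $x$. The maps
$dI_i(\vp)\colon\E\otimes M\to M^{e_i+1}$ factor through $\cC$ and
send $\tau(\partial)$ to $\partial I_i(\vp)$. If these images vanish
for all $i\in J$, then $\tau(\partial)$ is a torsion section by
Lemma~\ref{L:iso}, hence zero by step 3. Thus $H^0(\cC)$ embeds in
$\bigoplus_{i\in J}H^0(M^{e_i+1})$. Since $g\ge2$, we have
$h^1(M^{e_i+1})=0$ for $e_i\ge2$. The Riemann--Roch theorem and
Lemma~\ref{L:inv} give
\begin{equation}\label{E:h0}
 h^0(\cC)\le(g-1)\sum_{i\in J}e_i+h^1(M^2)
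 \le\tfrac12(g-1)(d-\dim\fl)+h^1(M^2).
\end{equation}

5) {\it The Euler characteristic of $\cC$.} The rank $n$ of $\cC$ is
the dimension of the centralizer of $\sigma+y$, so $n\le\dim\fl$. As
$\ad\vp$ is skew-symmetric, $\mathcal Z\cong\cC^*\otimes M$. By step 3
it follows that $\deg\mathcal Z=n(g-1)-\deg\cC$. On the other hand,
\eqref{E:seq} gives $\deg\cC-\deg\mathcal Z=d(g-1)$. Hence
\[
 \chi(\cC)=\deg\cC-n(g-1)=\tfrac12(g-1)(d-n)
 \ge\tfrac12(g-1)(d-\dim\fl).
\]
Subtracting this from \eqref{E:h0} and using \eqref{E:a}, we obtain
\eqref{E:bound}.\qed

\section{Almost graded structures}\label{S:almgrad}

A {\it splitting of degree $N$} is a pair $(P,Q)$ of effective
divisors, each of degree $N$, whose supports form a partition of
$\Pi$. It exists exactly when $|\Pi|\le2N$. If $N$ divides $g-1$, put
\[
 \M(P,Q)=\{\cO(aP+bQ)\mid a,b\in\Z,\ N(a+b)=g-1\},
\]
and call the splitting {\it exceptional} in the following cases.
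\begin{itemize}
\item[(E1)] $g=1$, and either $\g$ is not of type $A$, or $\g=\sln$
and $\cO(P-Q)$ has finite order not prime to $n$.
\item[(E2)] $g\ge2$, the rank $r$ is odd, and $\M(P,Q)$ contains both
an even and an odd theta characteristic.
\item[(E3)] $g\ge2$, $\g$ is one of \eqref{E:types}, and $\M(P,Q)$
contains an odd theta characteristic.
\end{itemize}
Let $w_N$ be the least width of an almost graded structure on $\gb$
all of whose homogeneous subspaces have dimension $Nd$.

\begin{theorem}\label{T:main}
For every simple $\g$, every $(\Ga,\Pi)$, all Tyurin data and every
integer $N\ge1$ the following holds.

$1^\circ$. $w_N\ge1+(g-1)/N$.

$2^\circ$. Equality holds if and only if $N$ divides $g-1$ and there
is a non-exceptional splitting of degree $N$.

$3^\circ$. If equality does not hold and $|\Pi|\le2N$, then
$w_N=1+\lceil g/N\rceil$.

\noindent In particular, for $\Pi=\{P_+,P_-\}$ we have $w_1=g+1$ if
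$(P_+,P_-)$ is exceptional, and $w_1=g$ otherwise.
\end{theorem}

For $g\ge2$ a very general pair $(P_+,P_-)$ is not exceptional, and no
pair is exceptional if $r$ is even. For an example of (E2), take two
Weierstrass points on a hyperelliptic curve of odd genus $g\ge3$. The
theta characteristics $\cO((g-1)P_-)$ and $\cO(P_++(g-2)P_-)$ have
$h^0=(g+1)/2$ and $h^0=(g-1)/2$.

The theorem is proved in Sections~\ref{SS:bundles}--\ref{SS:lower}.

\subsection{Sheaves of Lie algebras without cohomology}
\label{SS:bundles}

\begin{lemma}\label{L:exc}
Let $N$ divide $g-1$. A splitting $(P,Q)$ of degree $N$ is
non-exceptional if and only if there is an adjoint bundle $\E$ with
$H^0(\E\otimes M)=0$ for all $M\in\M(P,Q)$.
\end{lemma}
\begin{proof}
For $g=0$ the trivial bundle has this property.

Let $g\ge2$. The set $\M(P,Q)$ is countable, so we can apply
Theorem~\ref{T:van} to all its elements and a very general member of a
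complete family. Together with Lemma~\ref{L:par}, this shows that $\E$
exists exactly when some attainable value of $\eps$ is congruent to
$r\,h^0(\kappa)$ for all theta characteristics $\kappa\in\M(P,Q)$. The
value $0$ is always attainable. So this condition fails just in the
cases (E2) and (E3).

Let $g=1$. Then $\M(P,Q)$ is the group generated by $\cO(P-Q)$, and we
need in particular $H^0(\E)=0$. In that case the obstruction
\cite{At} to a holomorphic connection vanishes, as it lies in
$H^1(\E\otimes K)=H^0(\E)^*$. The monodromy of such a connection is a
pair of commuting automorphisms of $\g$ with no common nonzero fixed
vector. By a theorem of Belavin and Drinfeld \cite{BD} (see also
\cite{Ab}), this forces $\g\cong\sln$, and the automorphisms are the
conjugations by matrices $T_1,T_2$ with $T_1T_2=\zeta T_2T_1$, where
$\zeta$ is a primitive $n$th root of unity. The common eigenvectors
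$T_1^iT_2^j$ decompose $\E$ into the sum of all the $n^2-1$ nontrivial
line bundles of order dividing $n$. Conversely, such matrices exist
for every $n$ and define an adjoint bundle. It has the required
property exactly when $\M(P,Q)$ contains none of those line bundles.
\end{proof}

Every obstruction disappears if we pass to a subsheaf of colength $d$.

\begin{lemma}\label{L:mod}
Let $\M$ be a countable set of line bundles of degree $g-1$, and let
$x\in\Ga$. There exist an adjoint bundle $\E$ and a coherent subsheaf
of Lie algebras $\F\subset\E$ such that $\E/\F$ has length $d$, is
supported at $x$, and
\[
 H^0(\F\otimes M(x))=H^1(\F\otimes M(x))=0\quad\text{for all }M\in\M .
\]
\end{lemma}
\begin{proof}
We may assume that $\M$ is stable under $M\mapsto K\otimes M^{-1}$.

1) We first find $\E$, trivialized near $x$, and an abelian subalgebra
$\fa\subset\g$ with $\fa\subset\fa^\perp$, such that
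\begin{equation}\label{E:ev}
 \text{evaluation at $x$ embeds $H^0(\E\otimes M)$ in $\g/\fa^\perp$
 for all $M\in\M$.}
\end{equation}
We use the following facts from \cite{Ko}. The nilpotent cone
$\mathcal N$ is irreducible, the regular nilpotent elements form a
dense orbit in it, and their centralizers are abelian and consist of
nilpotent elements.

For $g=0$ take the trivial bundle and $\fa=0$.

For $g=1$ take a very general $T$-bundle \eqref{E:Tb} of degree $0$.
Then $H^0(\E\otimes M)$ is $\h$ for $M=\cO$ and zero for the other
$M\in\M$. Since the cone $\mathcal N$ meets $\h$ only at $0$, the
projection $\mathcal N\to\g/\h$ is finite. So its differential is
injective at a general point $y$, which means $[y,\g]\cap\h=0$. Let
$\fa$ be the centralizer of $y$. Then $\fa^\perp=[y,\g]$, and
\eqref{E:ev} holds.

For $g\ge2$ take a very general member of a complete family. By
Theorem~\ref{T:van}, only the finitely many theta characteristics
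$\kappa\in\M$ can contribute, and $h^0(\E\otimes\kappa)\le1$. If
$2x'\not\sim2x$, then $\kappa(x'-x)$ is not a theta characteristic, so
we may assume $H^0(\E\otimes\kappa(x'-x))=0$. Hence nonzero sections
of $\E\otimes\kappa$ do not vanish at $x$. As $\mathcal N$ is
irreducible and spans $\g$, some $y\in\mathcal N$ is orthogonal to
none of their values. Take $\fa=\C y$.

2) Write local sections of $\E$ at $x$ as $L=L_0+L_1z+\cdots$. For a
linear map $\psi\colon\fa\to\g/\fa^\perp$, define $\F_\psi$ by
\[
 L_0\in\fa,\qquad L_1\bmod\fa^\perp=\psi(L_0).
\]
These are $d$ independent conditions. They define an $\cO$-submodule
because $\fa\subset\fa^\perp$. For two sections of $\F_\psi$ we have
$[L,L']_0=0$ and $[L,L']_1\in[\fa,\g]\subset\fa^\perp$, so $\F_\psi$
is closed under the bracket.

3) Let $\mathcal G\subset\E$ be defined by the single condition
$L_0\in\fa$, and let $M\in\M$. The Serre dual of
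$\mathcal G\otimes M(x)$ consists of the sections of
$\E\otimes K\otimes M^{-1}$ whose value at $x$ lies in $\fa^\perp$. By
\eqref{E:ev} it has no global sections. Hence
$H=H^0(\mathcal G\otimes M(x))$ has dimension $\dim\fa$.

Choose a local generator of $M(x)$ and map $H$ to
$\fa\oplus\g/\fa^\perp$ by $L\mapsto(L_0,L_1)$. By \eqref{E:ev} this
map is injective, so its image has half the dimension of the target.
The graphs of the maps $\psi$ form a dense open set in the
Grassmannian of subspaces of that dimension. So a general graph meets
the image only at $0$, that is, $H^0(\F_\psi\otimes M(x))=0$. A very
general $\psi$ serves for all $M\in\M$. Finally, $H^1$ vanishes
because the Euler characteristic is zero.
\end{proof}

\subsection{Construction of the homogeneous subspaces}

\begin{theorem}\label{T:exist}
Let $P$ be an effective divisor of degree $N\ge1$ supported on a
proper subset of $\Pi$, and let $Q_1,\dots,Q_{N'}$ be the other points
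of $\Pi$. Let $w$ be given by one of the following rules:
\begin{itemize}
\item[(a)] $w=1+(g-1)/N$, if $N$ divides $g-1$ and some splitting
$(P,Q)$ is non-exceptional;
\item[(b)] $w=1+\lceil g/N\rceil$, if $N'\le N$;
\item[(c)] $w=1+\lceil(g+N'-1)/N\rceil$, with no restriction.
\end{itemize}
Then for all Tyurin data there are subspaces $\g_m\subset\gb$ such
that

$1^\circ$. $\dim\g_m=Nd$;

$2^\circ$. $\gb=\bigoplus_{m\in\Z}\g_m$, and $\bigoplus_{m\ge k}\g_m$
consists of those $L$ whose divisor is at least $kP$ on $\supp P$;

$3^\circ$. $[\g_k,\g_l]\subseteq\bigoplus_{m=k+l}^{k+l+w}\g_m$.
\end{theorem}
\begin{proof}
In the cases (a), (b), (c), respectively, put
\[
 D_m=mQ,\qquad D_m=mQ-cQ_1,\qquad
 D_m=\sum_{j=1}^{N'}\Big\lfloor\frac{Nm-j+1}{N'}\Big\rfloor Q_j-cQ_1 .
\]
In (b), $(P,Q)$ is any splitting and $c=N(w-1)-g$. In (c), the sum
over $j$ has degree $Nm-N'+1$, and $c=N(w-1)-g-N'+1$. In both cases
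$c\ge0$. So we always have
\begin{equation}\label{E:D}
 D_m\le D_{m+1},\qquad D_k+D_l\le D_{k+l},
\end{equation}
and the multiplicity of each $Q_j$ in $D_m$ tends to $\pm\infty$ as
$m\to\pm\infty$.

The divisor $-(m+1)P+D_{m+w}$ has degree $g-1$ in case (a) and degree
$g$ in the other cases. In case (a) take $\F=\E$ from
Lemma~\ref{L:exc}. Otherwise take $\F\subset\E$ from Lemma~\ref{L:mod}
with $x=Q_1$. In this way we achieve
\begin{equation}\label{E:acyc}
 H^i\big(\F(-(m+1)P+D_{m+w})\big)=0\qquad(i=0,1,\ m\in\Z).
\end{equation}
Identify $\gb$ with $H^0(U,\E)=H^0(U,\F)$ by Lemma~\ref{L:triv} with
$x=Q_1$, and set
\[
 \g_m=H^0\big(\F(-mP+D_{m+w})\big).
\]
By \eqref{E:acyc}, the restriction map $\g_m\to\F(-mP)|_P$ is an
isomorphism. This proves $1^\circ$.

Next, for $k\le l+1$,
\begin{equation}\label{E:sum}
 H^0\big(\F(-kP+D_{l+w})\big)=\bigoplus_{m=k}^l\g_m .
\end{equation}
Indeed, for $k=l+1$ both sides vanish. For $k\le l$ the left side
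contains $\g_k$, and restriction to $P$ shows that it is the direct
sum of $\g_k$ and the analogous space for $k+1$. So \eqref{E:sum}
follows by descending induction on $k$. Taking unions over $k$ and $l$
gives $2^\circ$. By \eqref{E:D}, $[\g_k,\g_l]$ lies in
$H^0(\F(-(k+l)P+D_{k+l+2w}))$, and \eqref{E:sum} gives $3^\circ$.
\end{proof}

\subsection{The lower bound}\label{SS:lower}

\begin{lemma}\label{L:lower}
Let $\gb=\bigoplus V_m$ be an almost graded structure of width $w$
with $\dim V_m=Nd$ for all $m$. Then $N(w-1)\ge g-1$. In the case of
equality there is a non-exceptional splitting of degree $N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:triv} we may take $\gb=\g\otimes\A$. Shifting the
index, we may assume $k_0=0$ and $k_1=w$. For $u=(a,b)\in\Z^2$ put
$|u|=a+b$ and
\[
 F(u)=\bigoplus_{m=-a}^{b-w}V_m .
\]
Then $[F(u),F(u')]\subseteq F(u+u')$, and $\dim F(u)=Nd(|u|+1-w)$ for
$|u|\ge w-1$. We call $u$ positive, or large, if both $a$ and $b$ are.

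1) {\it A filtration of $\A$.} For positive $u$ let
\[
 A(u)=\Big\{f\in\A\ \Big|\ fV_m\subseteq\bigoplus_{j=m-a}^{m+b}V_j
 \text{ for all }m\Big\}.
\]
Clearly $1\in A(u)$ and $A(u)A(u')\subseteq A(u+u')$. We claim that
there is a positive $u_0$ such that $\g\otimes1\subseteq F(u_0)$ and,
for all positive $u$,
\begin{equation}\label{E:comp}
 \g\otimes A(u)\subseteq F(u+u_0),\qquad
 F(u)\subseteq\g\otimes A(u+u_0).
\end{equation}
The first inclusion follows from $\g\otimes1\subseteq F(u_0)$. For the
second, note that by Burnside's theorem the matrix units $E_{ij}$ of
$\operatorname{End}\g$ belong to the associative algebra generated by
$\ad\g$. So they shift degrees in $\gb$ by a bounded amount. If
$L\in F(u)$, then $\ad L$ lowers degrees by at most $a$ and raises
them by at most $b$. Multiplication by the $(i,j)$ entry of the matrix
$\ad L$ is the operator $\sum_kE_{ki}(\ad L)E_{jk}$. Hence these
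entries lie in $A(u+u_0)$ for a suitable fixed $u_0$. The coordinates
of $L$ are linear combinations of them.

2) {\it Orders of poles.} For $x\in\Pi$, let $\mu_x(u)\ge0$ be the
largest pole order at $x$ in the finite-dimensional space $A(u)$. Put
$\Delta(u)=\sum_x\mu_x(u)\,x$ and $\delta(u)=\deg\Delta(u)$. Since
$\dim A(u)\le\delta(u)+1$, \eqref{E:comp} gives
$\delta(u)\ge N|u|-O(1)$ for large $u$.

On the other hand, $\delta(u)\le N|u|$. To see this, let $\delta(u)>0$
and take a general $f\in A(u)$. Its polar divisor is $\Delta(u)$, so
$[\C(\Ga):\C(f)]=\delta(u)$. Hence $\gb$ contains $d\,\delta(u)$
elements $L_i$ which are linearly independent over $\C(f)$. They lie
in some $F(u_1)$. The elements $f^jL_i$ with $0\le j\le n$ are
linearly independent over $\C$ and lie in $F(u_1+nu)$. Comparing
dimensions as $n\to\infty$ gives the inequality.

The functions $\mu_x$ are superadditive. Therefore the limits
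$\nu_x(u)=\lim_n\mu_x(nu)/n$ exist, are superadditive, and satisfy
$\nu_x\ge\mu_x$. Their sum over $x$ is $N|u|$, which is additive. So
each $\nu_x$ is additive, and extends to a linear form
\[
 \nu_x(a,b)=p_xa+q_xb,\qquad p_x,q_x\ge0,\qquad
 \sum_xp_x=\sum_xq_x=N,
\]
with real coefficients. As pole orders at $x$ are unbounded on $\A$,
we have $(p_x,q_x)\ne(0,0)$.

3) {\it The Killing form.} Let $L\in F(u)$ and $L'\in F(u')$, where
$u+u'$ is positive. Then
\begin{equation}\label{E:kill}
 \la L,L'\ra\ \text{ has pole order at most }\nu_x(u+u')\text{ at }x .
\end{equation}
Indeed, let $Y=\ad L\,\ad L'$. The operator $Y^n$ maps $\g\otimes1$
into $F(n(u+u')+u_0)$. By \eqref{E:comp}, its entries have pole order
at most $n\nu_x(u+u')+\nu_x(2u_0)$. The same bound holds for its
eigenvalues, which are Puiseux series at $x$. Letting $n\to\infty$, we
see that the eigenvalues of $Y$ have pole order at most $\nu_x(u+u')$.
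So does their sum $\la L,L'\ra$.

4) {\it The inequality.} For large $u$, let
$\F_u\subset\g\otimes\C(\Ga)$ be the $\cO$-module generated by $F(u)$.
It is a vector bundle of rank $d$, equal to $\g\otimes\cO$ over $U$.
It contains $\g\otimes\cO(\Delta(u-u_0))$, so $H^1(\F_u)=0$ for large
$u$. By \eqref{E:kill}, the Killing form gives embeddings
\begin{equation}\label{E:dual}
 \F_u\hookrightarrow
 \F_{u'}^*\Big(\sum_x\lfloor\nu_x(u+u')\rfloor\,x\Big).
\end{equation}
Taking $u'=u$, we get $\deg\F_u\le Nd|u|$. Hence
\[
 Nd(|u|+1-w)=\dim F(u)\le h^0(\F_u)=\deg\F_u+d(1-g)\le Nd|u|+d(1-g).
\]
This says that $N(w-1)\ge g-1$.

5) {\it The case of equality.} Now $\deg\F_u=Nd|u|$ for all large $u$.
Comparing degrees in \eqref{E:dual}, we find that the $\nu_x(u+u')$
are integers and that \eqref{E:dual} is an isomorphism, for all large
$u,u'$. Thus $P=\sum p_xx$ and $Q=\sum q_xx$ are effective integral
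divisors of degree $N$, and their supports cover $\Pi$.

Moreover, any two of the sheaves $\F_u(-aP-bQ)$, equal or not, are
dual to each other under the Killing form. So they all coincide with a
single self-dual sheaf $\E$. It is closed under the bracket, since
$[\F_u,\F_u]\subseteq\F_{2u}$. Its fibers have nondegenerate Killing
form, hence are semisimple. By the rigidity of semisimple Lie
algebras, $\E$ is associated with a principal
$\operatorname{Aut}\g$-bundle. The quotient of that bundle by $G$ is
an unramified covering of $\Ga$ which is trivial over $U$, hence
trivial. Thus $\E$ is an adjoint bundle.

Let $(a,b)\in\Z^2$ be arbitrary. Pairing $F(a,b)$ with $F(u')$ for
large $u'$, and using \eqref{E:kill} and the self-duality of $\E$, we
obtain
\begin{equation}\label{E:incl}
 F(a,b)\subseteq H^0(\E(aP+bQ)).
\end{equation}
In particular, $V_m=F(-m,m+w)$ has pole order at most
$(q_x-p_x)m+q_xw$ at $x$. So $F(n,n)$ has pole order at most
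$|q_x-p_x|\,n+O(1)$ there. But $F(n,n)$ generates $\E(nP+nQ)$. Hence
$p_x+q_x\le|q_x-p_x|$, that is, $p_xq_x=0$. Thus $(P,Q)$ is a
splitting.

Finally, let $a+b=w-1=(g-1)/N$. Then $\gb$ is the sum of
$\bigoplus_{m\ge-a}V_m$ and $\bigoplus_{m\le b-w}V_m$. By
\eqref{E:incl}, these spaces consist of sections of $\E(aP+bQ)$ over
$\Ga\setminus\supp Q$ and over $\Ga\setminus\supp P$, respectively.
These two affine sets cover $\Ga$ and intersect in $U$, so
$H^1(\E(aP+bQ))=0$. The Euler characteristic is zero, so $H^0$
vanishes too. By Lemma~\ref{L:exc} the splitting is non-exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Statements $1^\circ$ and $2^\circ$ follow from Lemma~\ref{L:lower} and
Theorem~\ref{T:exist}(a). The least integer greater than $1+(g-1)/N$
is $1+\lceil g/N\rceil$, so $3^\circ$ follows from
Theorem~\ref{T:exist}(b).
\end{proof}

\subsection{The subspaces of Krichever and Sheinman}\label{SS:KS}

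Let $\Pi=\{P_+,P_-\}$. The construction above changes the way in which
the order at $P_-$ is measured. The subspaces of \cite{KS} involve no
such change. They are
\[
 \g_m^0=H^0\big(\E_0(-mP_++(m+g)P_-)\big).
\]
Consider all Tyurin data with $S$ points in which every $h_s$ is
conjugate to a fixed nonzero $h\in\h$.

\begin{theorem}\label{T:KS}
Let $g\ge2$.

$1^\circ$. If $r\,h^0(\kappa)+S\cdot2\rho(h)$ is odd for some theta
characteristic $\kappa\in\M(P_+,P_-)$, then the sum of the $\g^0_m$ is
not direct for any such data.

$2^\circ$. Suppose that there is no such $\kappa$ and that
$S\ge g|Wh|$. Suppose also that either $|Wh|$ divides $S$, or
$|\alpha(h)|\le1$ for all roots $\alpha$. Then for very general data
the $\g^0_m$ satisfy $1^\circ$--$3^\circ$ of Theorem~\ref{T:exist}
with $P=P_+$ and $w=g$.
\end{theorem}
\begin{proof}
The data form a smooth irreducible variety. Taking all $h_s=h$, we
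find $\eps(\E_0)\equiv S\cdot2\rho(h)$. The intersections
$\g^0_m\cap\g^0_{m+1}$ are the spaces $H^0(\E_0\otimes M)$ with
$M\in\M(P_+,P_-)$. So $1^\circ$ follows from Lemma~\ref{L:par}.

For $2^\circ$ it suffices to show that the bundles $\E_0$ form a
complete family. Then Theorem~\ref{T:van} gives \eqref{E:acyc} with
$\F=\E_0$ and $D_m=mP_-$, and the proof of Theorem~\ref{T:exist}
applies. As in \cite{Wo}, we test the Kodaira--Spencer map at a
$T$-bundle. Take general points $\ga_s$ and take $h_s\in Wh$, using
each element of $Wh$ at least $g$ times. If $|Wh|$ divides $S$, use
all elements equally often.

Conjugating $h_s$ and moving $\ga_s$ gives the cocycles $X\in\g$ and
$h_s/z$ on a punctured neighborhood of $\ga_s$. Let
$\omega\in H^0(\E_0\otimes K)$ annihilate all of them. Regarded as a
$\g$-valued form, $\omega$ has no residues, and $\la h_s,\omega\ra$
vanishes at $\ga_s$. We must show that $\omega=0$.

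For each $h'\in Wh$, the holomorphic form $\la h',\omega\ra$ vanishes
at $g$ general points, hence identically. As $Wh$ spans $\h$, the
$\h$-component of $\omega$ is zero.

The component $\omega_\alpha$ in a root space has order at least
$n_s=\alpha(h_s)$ at $\ga_s$. The forms with no residues and with the
permitted poles make up a space of dimension
$g+\sum_{n_s<0}(|n_s|-1)$. By our choice of the $h_s$, this is at most
$\sum_{n_s>0}n_s$. Vanishing to order $n$ at a general point lowers
the dimension of a space of forms by $n$, or to zero, since its
Wronskian is nonzero. Hence $\omega_\alpha=0$.
\end{proof}

For the data of \cite{KS} with $\g=\sln$, or $\g=\son$ and $n\ge5$, we
have $S=ng$, $|Wh|\le n$ and $|\alpha(h)|\le1$. So the theorem decides
these cases. For $\sln$ the number $S\cdot2\rho(h)$ is even. Thus, for
$g\ge2$, the assertion of \cite[Theorem~3.1]{KS} for $\sln$ holds for
very general Tyurin parameters, unless $n$ is even and $\M(P_+,P_-)$
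contains an odd theta characteristic. In the latter case it fails for
all parameters. This happens, for instance, if $n$ is even, $g=2$ and
$P_-$ is a Weierstrass point.

For $\spn$, statement $2^\circ$ applies with $2ng$ points. We do not
know whether it holds in general for larger $g$ with the $ng$ points
used in \cite{KS}. Theorems~\ref{T:main} and~\ref{T:exist} do cover
those data.

\section{Central extensions}\label{S:ext}

A cocycle is {\it local} if it vanishes on $\g_m\times\g_{m'}$
whenever $|m+m'|$ is large enough. Local cocycles were constructed in
\cite{KS}, and their uniqueness up to scalars and coboundaries is the
subject of \cite{SS,Sch,Sh1}. Lemma~\ref{L:triv} gives all the
cocycles. Identify $\gb$ with $H^0(U,\E)$ for an adjoint bundle $\E$,
and let $\nabla$ be an algebraic $G$-connection on $\E|_U$.

\begin{theorem}\label{T:ext}
$1^\circ$. The universal central extension of $\gb$ has kernel
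$H^1(U,\C)$, of dimension $2g+|\Pi|-1$. It is given by the cohomology
class of the form $\la L,\nabla L'\ra$.

$2^\circ$. Let $\Pi=\{P_+,P_-\}$ be non-exceptional, and let $\E$ and
$\g_m$ be as in the proof of Theorem~\ref{T:exist}(a) with $P=P_+$.
Then $\nabla$ can be chosen so that the cocycle
\[
 \ga(L,L')=\res_{P_+}\la L,\nabla L'\ra
\]
vanishes on $\g_m\times\g_{m'}$ unless $-2g\le m+m'\le0$. Neither end
of this range can be improved by adding a coboundary.
\end{theorem}
\begin{proof}
1) By Kassel's theorem \cite{Ka}, the universal central extension of
$\g\otimes\A$ is given by the cocycle $\la L,dL'\ra$ with values in
$\Omega^1_\A/d\A=H^1(U,\C)$. In a trivialization of $\E|_U$ we have
$\nabla=d+\ad\omega$. The extra term
$\la L,[\omega,L']\ra=-\la\omega,[L,L']\ra$ is a coboundary.

2) For $g\ge1$ we have $H^0(\E)\subseteq H^0(\E((g-1)P_-))=0$, and for
$g=0$ the bundle $\E$ is trivial. In both cases, as in
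Lemma~\ref{L:exc}, there is a connection $\nabla$ holomorphic on all
of $\Ga$. For $L\in\g_m$ and $L'\in\g_{m'}$, the form
$\la L,\nabla L'\ra$ is regular on $U$. Its order is at least $m+m'-1$
at $P_+$ and at least $-m-m'-2g-1$ at $P_-$. Its two residues add up
to zero, so they vanish outside the stated range.

Now let $x$ be one of $P_\pm$. Choose $X\in\gb$, regular at $x$ as a
section of $\E$, with $\la X,X\ra(x)\ne0$. Choose $f_1,f_2\in\A$ of
orders $-1$ and $1$ at $x$. Then
$\ga(f_1X,f_2X)=\pm\la X,X\ra(x)\ne0$. Since $f_1X$ and $f_2X$
commute, no coboundary changes this value. For $x=P_+$ their
homogeneous components have degrees at least $-1$ and at least $1$.
For $x=P_-$, by \eqref{E:sum}, the degrees are at most $1-g$ and at
most $-1-g$. So every cocycle cohomologous to $\ga$ is nonzero on some
pair with $m+m'\ge0$, and on some pair with $m+m'\le-2g$.
\end{proof}

\end{document}
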